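\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\infi}{Inf}
\DeclareMathOperator{\occ}{Occ}
\DeclareMathOperator{\score}{Sc}
\DeclareMathOperator{\old}{old}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Muller Games\\ Can Be Played in a Hurry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work asks why a Muller game can be decided as soon as some set of vertices
has been traversed three times in a row. Fearnley and Zimmermann proved that
this rule preserves the winning regions and ends every play within $3^n$ moves
in an arena with $n$ vertices. We give a short, self-contained proof of their
theorem, including its strong form: the winner can keep all scores of her
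opponent at most $2$. The proof is one induction on the number of vertices. It
needs no Zielonka trees, attractors or accumulators, and it does not assume
determinacy.
\end{abstract}

\section{Introduction}

In a Muller game, two players push a token along the edges of a finite graph
forever, and the set of vertices that the token visits infinitely often decides
who wins. No finite part of a play determines this set. One may still ask for a
rule that interrupts every play and names a winner, such that the interrupted
game has the same winning regions as the original one.

McNaughton~\cite{M00} based such a rule on \emph{scores}. A set $F$ of vertices
has score at least $k$ if the play so far ends with $k$ consecutive blocks, each
of which visits all vertices of $F$ and no others. He showed that the play may
be awarded to the owner of the first set $F$ to reach score $|F|!+1$. Fearnley
and Zimmermann~\cite{FZ10,FZ12} lowered this threshold to $3$. They derived this
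from a stronger fact: on her winning region, a player can prevent every set of
her opponent from reaching score $3$.

Their introductory example already shows the strategy that we will use. It has
vertices $0,1,2$. At vertex $1$, Player~$0$ moves to $0$ or to $2$. At each of
these, Player~$1$ either stays or returns to $1$. Player~$0$ owns the sets
$\{0\}$, $\{2\}$ and $\{0,1,2\}$. Starting from $1$, she cannot avoid both $1001$
and $1221$, so she has to concede a score of $2$. Now let her always move to
whichever of $0$ and $2$ was visited \emph{less recently}. After one block that
visits exactly $\{0,1\}$, her choice is $2$, and it remains $2$ for as long as the
play stays in $\{0,1\}$. Hence that set never reaches score $3$, and by symmetry
neither does $\{1,2\}$.

\paragraph{Our contribution.}
We turn this observation into a proof of the full theorem. Suppose that a
strategy selects one of several substrategies according to the least recently
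visited vertex of a set $X$, and that a proper subset $F$ of $X$ is traversed in
three consecutive blocks. After the first block, the least recently visited
vertex lies outside $F$, and it cannot change while the play stays in $F$. So the
second and third blocks are played by a single substrategy. We therefore use an
induction hypothesis in which \emph{only the last two blocks} have to obey the
strategy, and everything before them is arbitrary.

The proof in~\cite{FZ10} follows a run of Zielonka's algorithm. It refines the
scores by accumulators, admits only special histories called burdens, selects
children in the Zielonka tree by an indicator function, and checks by a case
analysis that the burden property is restored whenever the selected child
changes. In our argument no change of substrategy takes place within the two
blocks that matter, and none of this machinery is needed.

\paragraph{Related work.}
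The theorem also appears in Zimmermann's thesis~\cite{Z12}. Neider, Rabinovich
and Zimmermann~\cite{NRZ12} use the bound on the scores, quoted
from~\cite{FZ12}, to solve Muller games by means of safety games. We know of no
earlier proof by a method other than that of Fearnley and Zimmermann.

Several ingredients of our proof are borrowed. The two cases of the induction
are those of McNaughton's recursive algorithm~\cite{M93}, see also
Zielonka~\cite{Z98}. Consulting the order of the most recent visits is the idea
of the latest appearance record~\cite{GH82,M93}. Avoiding attractors by making
vertices terminal is close to the use of absorbing vertices by
Haddad~\cite{H18} and Le~Roux~\cite{LR18} for parity games. Fearnley and
Zimmermann already saw that substrategies should be given the history of the
play, and should be selected according to it rather than cyclically. What we add
is the induction hypothesis in Definition~\ref{def_guard} and the observation
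that selecting by the least recently visited vertex preserves it.\medskip

We fix notation in Section~\ref{sec_def} and recall scores and finite-time games
in Section~\ref{sec_scores}. The whole proof of the main theorem is in
Section~\ref{sec_bound}, and Section~\ref{sec_conc} contains closing remarks.

\section{Definitions}
\label{sec_def}

The parts of a partition are allowed to be empty. An \emph{arena}
$G=(V,V_0,V_1,E)$ is a finite directed graph $(V,E)$ without dead ends, together
with a partition $(V_0,V_1)$ of $V$. Player~$i$ moves at the vertices in $V_i$. A
\emph{play} is an infinite path $\rho=\rho_0\rho_1\cdots$ in $G$, and
$\infi(\rho)$ is the set of vertices that occur in it infinitely often. For a
word $w\in V^*$, we write $\occ(w)$ for the set of vertices that occur in $w$. A
\emph{Muller game} $(G,\F_0,\F_1)$ adds to the arena a partition $(\F_0,\F_1)$ of
$2^V$, and Player~$i$ wins the plays $\rho$ with $\infi(\rho)\in\F_i$.

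A \emph{strategy} $\sigma$ for Player~$i$ assigns a successor $\sigma(wu)$ of $u$
to every word $wu\in V^*V_i$, whether or not this word is a path. For $w\in V^*$
and $u\in V$, the set of next vertices that $\sigma$ permits is
\[
\sigma[wu]=\begin{cases}
\{\sigma(wu)\} & \text{if } u\in V_i,\\
\{u'\mid (u,u')\in E\} & \text{if } u\in V_{1-i}.
\end{cases}
\]
A play $\rho$ is \emph{consistent} with $\sigma$ if
$\rho_{n+1}\in\sigma[\rho_0\cdots\rho_n]$ for all $n$. Similarly, a word
$p_0\cdots p_m$ \emph{follows $\sigma$ after} a history $h\in V^*$ if
$p_{n+1}\in\sigma[hp_0\cdots p_n]$ for all $n<m$. Nothing is required of $h$
itself.

A strategy for Player~$i$ \emph{wins from} $v$ if she wins all plays from $v$
that are consistent with it. Her \emph{winning region} is the set of vertices
from which she has such a strategy. The two winning regions are disjoint, since
any two strategies of the two players can be played against each other.

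\section{Scores and Finite-time Muller Games}
\label{sec_scores}

\begin{definition}[Score \cite{M00}]
For $F\subseteq V$ and $w\in V^+$, the score $\score_F(w)$ is the largest
$k\ge 0$ such that $w$ has a suffix $x_1\cdots x_k$ with $x_j\in V^+$ and
$\occ(x_j)=F$ for all $j$. The set $F$ \emph{reaches score $k$} in a finite or
infinite word if $\score_F(w)\ge k$ for some prefix $w$ of that word.
\end{definition}

The \emph{finite-time Muller game} $(G,\F_0,\F_1,k)$ with threshold $k\ge 2$ is
played in $G$ until, for the first time, some set $F$ reaches score $k$. It is
then won by the Player~$i$ with $F\in\F_i$. Winning strategies and winning
regions are defined as before. McNaughton~\cite{M00} showed that the set $F$ is
unique. Our argument does not depend on this, because under the winner's
strategy \emph{every} set that reaches the threshold will belong to her.

Plays of this game have length at most $k^{|V|}$. For completeness, we include
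the argument from~\cite{FZ10}.

\begin{lemma}
\label{lem_length}
Let $n\ge 1$. In every word of length $k^n$ that contains at most $n$ distinct
vertices, some set reaches score $k$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n>1$, cut the word into $k$ blocks of length
$k^{n-1}$. If each block contains $n$ distinct vertices, then all blocks have the
same occurrence set, and this set reaches score $k$. Otherwise, by induction,
some set reaches score $k$ in one of the blocks, and hence in the whole word.
\end{proof}

\section{Bounding the Opponent's Scores}
\label{sec_bound}

We now prove the theorem of Fearnley and Zimmermann.

\begin{theorem}
\label{thm_main}
Let $W_i$ and $W_i'$ be the winning regions of Player~$i$ in the Muller game
$(G,\F_0,\F_1)$ and in the finite-time Muller game $(G,\F_0,\F_1,3)$,
respectively. Then $W_i=W_i'$. Moreover, Player~$i$ has one strategy that, from
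every vertex of $W_i$, wins both games and lets no set in $\F_{1-i}$ reach
score~$3$.
\end{theorem}

It suffices to prove the following statement, which does not mention winning.

\begin{lemma}
\label{lem_main}
There are a partition $(U_0,U_1)$ of $V$ and, for $i\in\{0,1\}$, a strategy
$\sigma_i$ for Player~$i$ with the following property. If a set $F$ reaches score
$3$ in a play that starts in $U_i$ and is consistent with $\sigma_i$, then
$F\in\F_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main} from Lemma~\ref{lem_main}]
Let $\rho$ start in $U_i$ and be consistent with $\sigma_i$. From some point on,
$\rho$ visits only vertices of $\infi(\rho)$, each of them infinitely often. So
$\infi(\rho)$ reaches score $3$ and lies in $\F_i$. The first set to reach score
$3$ in $\rho$ lies in $\F_i$ as well. Thus $\sigma_i$ wins both games from every
vertex of $U_i$, which gives $U_i\subseteq W_i\cap W_i'$. Since $U_0\cup U_1=V$
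and the two winning regions of each game are disjoint, we get $W_i=U_i=W_i'$, and
$\sigma_i$ is the required strategy.
\end{proof}

To prove Lemma~\ref{lem_main} by induction, we make a player responsible only for
a part $W$ of the arena, which the play may leave through a set $T$ of exits.

\begin{definition}[Guarding]
\label{def_guard}
Let $W,T\subseteq V$ be disjoint. Player~$i$ \emph{guards} $(W,T)$ if she has a
strategy $\sigma$ that satisfies the following two conditions.
\begin{enumerate}
\item[\textup{(A)}] $\sigma[wu]\subseteq W\cup T$ for all $w\in V^*$ and
$u\in W$.
\item[\textup{(B)}] If $w\in V^*$ and $x,y,z\in V^+$ satisfy
$\occ(x)=\occ(y)=\occ(z)=F\subseteq W$, and $yz$ follows $\sigma$ after $wx$, then
$F\in\F_i$.
\end{enumerate}
\end{definition}

Both players guard $(\emptyset,T)$ for every $T$, as both conditions are then
vacuous. The base of the induction is a single vertex.

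\begin{lemma}
\label{lem_single}
If $(\{u\},T_0,T_1)$ is a partition of $V$, then Player~$0$ guards $(\{u\},T_0)$
or Player~$1$ guards $(\{u\},T_1)$.
\end{lemma}

\begin{proof}
Let $\{u\}\in\F_i$. Whoever moves at $u$, either Player~$i$ can ensure that the
next vertex is in $\{u\}\cup T_i$, or Player~$1-i$ can ensure that it is in the
complement $T_{1-i}$. Doing so at every visit to $u$ gives (A) for that player.
In the first case (B) holds because $\{u\}\in\F_i$. In the second case it holds
vacuously, because the strategy never permits $u$ to be followed by $u$.
\end{proof}

The inductive step combines strategies in two ways. The first one joins two
parts of the arena when the play can pass between them in one direction only.

\begin{lemma}
\label{lem_union}
Let $D,W,T\subseteq V$ be pairwise disjoint. If Player~$i$ guards $(D,T)$ and
$(W,T\cup D)$, then she guards $(D\cup W,T)$.
\end{lemma}

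\begin{proof}
Let $\sigma_D$ and $\sigma_W$ be strategies witnessing the two assumptions. Put
$\sigma(wu)=\sigma_D(wu)$ if $u\in D$, and $\sigma(wu)=\sigma_W(wu)$ otherwise.
Then $\sigma$ inherits (A).

Let $w,x,y,z,F$ be as in (B) for $\sigma$, so that $F\subseteq D\cup W$. If
$F\subseteq W$, then $yz$ follows $\sigma_W$ after $wx$, and hence $F\in\F_i$.
Otherwise $y$ contains a vertex of $D$. Within $yz$, a vertex of $D$ can only be
followed by a vertex of $D$, because $\sigma_D$ satisfies (A) and
$F\cap T=\emptyset$. Therefore $F=\occ(z)\subseteq D$. So all of $yz$ follows
$\sigma_D$ after $wx$, and again $F\in\F_i$.
\end{proof}

The second one is the rule from the introduction.

\begin{lemma}
\label{lem_oldest}
Let $X,T\subseteq V$ be disjoint, with $|X|\ge 2$ and $X\in\F_i$. If Player~$i$
guards $(X\setminus\{v\},T\cup\{v\})$ for every $v\in X$, then she guards $(X,T)$.
\end{lemma}

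\begin{proof}
Let $\sigma_v$ witness the assumption for $v$. Given a word $h$, sort the
vertices of $X$ by the position of their last occurrence in $h$, where the
vertices that do not occur come first, in a fixed order. Let $\old(h)$ be the
first vertex in this list, and put
\[
\sigma(h)=\sigma_{\old(h)}(h).
\]

For (A), let $w\in V^*$, $u\in X$ and $v=\old(wu)$. Since $|X|\ge 2$, we have
$u\ne v$. Hence $\sigma[wu]=\sigma_v[wu]\subseteq X\cup T$ by (A) for $\sigma_v$.

Let $w,x,y,z,F$ be as in (B) for $\sigma$, so that $F\subseteq X$. If $F=X$, then
$F\in\F_i$ by assumption. Otherwise, let $v$ be the first vertex of
$X\setminus F$ in the list for $w$. For every prefix $p$ of $yz$ we have
$\occ(xp)=F$. So appending $xp$ to $w$ moves the vertices of $F$ to the end of the
list and keeps the order of the others, which means that $\old(wxp)=v$. Thus $yz$
follows $\sigma_v$ after $wx$. As $F\subseteq X\setminus\{v\}$, condition (B) for
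$\sigma_v$ gives $F\in\F_i$.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Lemma~\ref{lem_main}]
We show the following by induction on $|X|$. \emph{For every partition
$(X,T_0,T_1)$ of $V$, there is a partition $(U_0,U_1)$ of $X$ such that
Player~$0$ guards $(U_0,T_0)$ and Player~$1$ guards $(U_1,T_1)$.}

The case $X=\emptyset$ is trivial, and the case $|X|=1$ is
Lemma~\ref{lem_single}. Let $|X|\ge 2$, and assume by symmetry that $X\in\F_1$.
For every $v\in X$, the induction hypothesis for
$(X\setminus\{v\},\,T_0,\,T_1\cup\{v\})$ provides a partition $(U_0^v,U_1^v)$ of
$X\setminus\{v\}$.
\begin{itemize}
\item Suppose that every $U_0^v$ is empty. Then Player~$1$ guards
$(X\setminus\{v\},T_1\cup\{v\})$ for every $v\in X$. By Lemma~\ref{lem_oldest},
the partition $(\emptyset,X)$ is as required.
\item Suppose that $D=U_0^v$ is non-empty for some $v$. Then Player~$0$ guards
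$(D,T_0)$. The induction hypothesis for $(X\setminus D,\,T_0\cup D,\,T_1)$
provides a partition $(U_0',U_1')$ of $X\setminus D$ such that Player~$0$ guards
$(U_0',T_0\cup D)$ and Player~$1$ guards $(U_1',T_1)$. By Lemma~\ref{lem_union},
the partition $(D\cup U_0',U_1')$ is as required.
\end{itemize}

Now take $X=V$ and $T_0=T_1=\emptyset$, and let $\sigma_i$ witness that
Player~$i$ guards $(U_i,\emptyset)$. By (A), a play that starts in $U_i$ and is
consistent with $\sigma_i$ stays in $U_i$. If $F$ reaches score $3$ in this play,
then the play has a prefix $wxyz$ with $x,y,z\in V^+$ and
$\occ(x)=\occ(y)=\occ(z)=F\subseteq U_i$. Since $yz$ follows $\sigma_i$ after
$wx$, condition (B) gives $F\in\F_i$.
\end{proof}

\section{Conclusion}
\label{sec_conc}

Theorem~\ref{thm_main} and Lemma~\ref{lem_length} show that a Muller game can be
stopped at score $3$, and hence within $3^{|V|}$ moves, without changing its
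winning regions. By the example in the introduction, the bound $2$ on the
opponent's scores cannot be lowered. The proof gives each of the three blocks its
own task. The first block fixes the choice of substrategy in
Lemma~\ref{lem_oldest}. In Lemma~\ref{lem_union}, the second block enters $D$ if
$F$ meets $D$ at all, and the third then shows that all of $F$ lies in $D$.

Determinacy of Muller games is obtained along the way, since $(U_0,U_1)$ is a
partition. The construction also bounds the memory. Use one fixed order on $V$
for the unvisited vertices in all applications of Lemma~\ref{lem_oldest}. Then,
by induction, each of our strategies depends only on the list of all vertices
sorted by their last occurrence. So the $|V|!$ states of a latest appearance
record suffice both to win and to keep the opponent's scores at most $2$.

\end{document}
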